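\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newenvironment{proof}{\par{\it Proof. }}{\hfill{\it Q.E.D.}\par\vskip5pt}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\P}{\mathbf{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\kod}{\bar\kappa}
\newcommand{\Lie}{\mathop{\mathrm{Lie}}}
\newcommand{\mult}{\mathrm{mult}}

\title{A Short Proof of the Degeneracy of Entire Curves\\
in Finite Covers of Semi-Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Noguchi, Winkelmann and Yamanoi
that a finite cover of a semi-abelian variety carries no Zariski dense
entire curve if its log Kodaira dimension is positive. In the essential
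case of log general type, the only results taken from Nevanlinna theory
are Jensen's formula and the classical lemma on logarithmic derivatives.
No Second Main Theorem, jet space or toroidal compactification is used.
\end{abstract}

\section{Introduction and main result}

An entire curve $f:\C\to X$ in a complex algebraic variety is called
{\it algebraically nondegenerate} if its image is Zariski dense, and
{\it algebraically degenerate} otherwise. We write $\kod(X)$ for the log
Kodaira dimension of (a desingularization of) $X$. Our purpose is to give
a simpler proof of the following theorem of Noguchi, Winkelmann and
Yamanoi \cite{nwy07}.

\medskip\noindent
{\bf Main Theorem.} {\it Let $\pi:X\to A$ be a finite surjective morphism
from a complex algebraic variety to a semi-abelian variety, and suppose
that $\kod(X)>0$. Then every entire curve $f:\C\to X$ is algebraically
degenerate.

Furthermore, if $X'$ denotes the normalization of the Zariski closure of
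$f(\C)$, then $X'$ is a semi-abelian variety, and $\pi$ makes it a finite
\'etale cover of a translate of a proper semi-abelian subvariety of $A$.}
\medskip

The proof in \cite{nwy07} reduces to the case of log general type by a
theorem of Kawamata. It then combines three things: the Second Main
Theorem with truncation level one from \cite{nwy08}, the estimate for
subvarieties of codimension two from the same paper, and a special
compactification of $X$ built from toroidal embeddings. The compact case
is due to Yamanoi \cite{y04}. The deduction from \cite{nwy08} was
simplified in \cite{nwy13}; see also \cite{nw14}, and \cite{lw}, \cite{cdy}
for generalizations. To our knowledge, all proofs in the literature
depend on the estimates of \cite{nwy08} or on extensions of them. Those
estimates require equivariant blow-ups, a reduction to a split extension,
and families of non-reduced subschemes of jet spaces, also in the recent
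treatment \cite{w26}.

We keep the outline of \cite{y04} and \cite{nwy07}: where $f$ meets the
ramification locus, $g=\pi\circ f$ is tangent to the branch divisor, and
such tangencies are rare. But we prove the necessary estimates directly,
by working with one derivation $\delta$ over the field of small functions.
In \S3 a linear algebra lemma and a Newton polytope bound each log
pluricanonical form along $f$ by logarithmic derivatives. This replaces
the Second Main Theorem with finite truncation and the special
compactifications of both $A$ and $X$. In \S4 the tangencies are counted
with an auxiliary polynomial, which is found by imposing linear conditions
one derivative at a time. This replaces the constructions in jet spaces.
The singularities of $X$ need no separate estimate. As in \cite{nwy07},
Kawamata's structure theorem gives the reduction to log general type, and
together with the log Bloch--Ochiai theorem it gives the second assertion.

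Several ingredients have earlier sources. The dimension count in
Proposition \ref{tangency} is Yamanoi's idea (\cite{y04}, \cite{nwy08}).
For algebraic tori, the derivation $\delta$ and a form of Lemma
\ref{codim} appear in Guo--Sun--Wang \cite{gsw} (cf.\ Corvaja--Zannier
\cite{cz} over function fields), where they are followed by an appeal to
the GCD theorem of \cite{lew}. The translation argument in Lemma
\ref{generate} is in the spirit of \cite{nwy02} Lemma 5.6, and the Newton
polytope plays the role of the compactification in general position of
\cite{v99} and \cite{nwy08}. Lemma \ref{reduced} rests on a version of the
stabilizer argument of \cite{n98}, which is also familiar from Kolchin's
differential Galois theory \cite{ko}.

\section{Notation and preparation}

Varieties are irreducible and reduced.

\subsection{Two structure theorems}

These are used only in the last step of \S5.

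\begin{thm}\label{kawamata}
{\rm (Kawamata \cite{k81} Theorems 26, 27)}
Let $X$ be a normal variety with a finite surjective morphism $\pi$ to a
semi-abelian variety $A$. Then $\kod(X)\ge0$, and the following hold.

{\rm (i)} If $\kod(X)=0$, then $\pi$ is \'etale and $X$ is semi-abelian.

{\rm (ii)} There are a semi-abelian subvariety $B\subset A$ and a normal
variety $Y$, finite over $A/B$, with $\dim Y=\kod(Y)=\kod(X)$, such that a
connected finite \'etale cover of $X$ is a fiber bundle over $Y$ whose
fiber is a finite \'etale cover of $B$.
\end{thm}

\begin{thm}\label{bloch}
{\rm (log Bloch--Ochiai, \cite{n81})}
The Zariski closure of an entire curve in a semi-abelian variety is a
translate of a semi-abelian subvariety.
\end{thm}

\subsection{Small functions}

From here to the end of \S4 we fix a semi-abelian variety
$$
0\to(\C^*)^t\to A\to A_0\to0,\qquad n=\dim A\ge1,
$$
with $A_0$ abelian, and an algebraically nondegenerate entire curve
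$g:\C\to A$. Let $\xi_1,\dots,\xi_n$ be a basis of the invariant vector
fields on $A$, let $\omega_1,\dots,\omega_n$ be the dual 1-forms, and
write $g^*\omega_i=\zeta_i\,dz$. The $\zeta_i$ are entire functions.

Let $\bar A$ be the standard compactification of $A$, the associated
$(\P^1)^t$-bundle over $A_0$. It is smooth and projective, its boundary
has simple normal crossings, the $\xi_i$ are regular on it, and the
$\omega_i$ have at most logarithmic poles. Embed $\bar A$ in a projective
space with coordinates $x_0,\dots,x_l$, so that it lies in no hyperplane.
Write $g=(g_0:\dots:g_l)$ with entire functions without common zeros, and
set
$$
T(r)=\int_0^{2\pi}\log\max_i|g_i(re^{\sqrt{-1}\theta})|\,\frac{d\theta}{2\pi}.
$$
Then $T(r)/\log r\to\infty$. Otherwise $g$ would be rational, each
$g^*\omega_i$ would be a 1-form on $\P^1$ with at most one simple pole and
hence zero, and $g$ would be constant.

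We call a function of $r>1$ {\it small}, and denote it by $o(T)$, if for
each $\epsilon>0$ it is at most $\epsilon T(r)$ outside a set of finite
measure, which may depend on $\epsilon$.

Let $\M$ be the field of meromorphic functions on $\C$. For $h\in\M$ we
use Nevanlinna's notation $T(r,h)=m(r,h)+N(r,h)$. For a discrete set
$\Sigma\subset\C$ we write $N_1(r,\Sigma)$ for its counting function. We
use the elementary properties of these functions, including
$T(r)\le\sum_iT(r,g_i/g_0)+O(1)$ and $T(r,y(g))=O(T(r))$ for $y\in\C(A)$.
We also use the lemma on logarithmic derivatives (\cite{h64},
\cite{nw14}): for $0\ne h\in\M$ and $j\ge0$,
\begin{equation}\label{lld}
m(r,h^{(j)}/h)=O(\log^+T(r,h)+\log r)
\end{equation}
outside a set of finite measure. Define the field of small functions by
$$
K=\{b\in\M:\ T(r,b)\text{ is small}\}.
$$

\begin{lem}
The field $K$ is closed under differentiation and contains
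$\zeta_1,\dots,\zeta_n$.
\end{lem}

\begin{proof}
The first assertion follows from \eqref{lld} and
$T(r,b')\le2T(r,b)+m(r,b'/b)$. Near any point of $\bar A$, the form
$\omega_i$ is a combination of forms $dy/y$, $y\in\C(A)^*$, with
holomorphic coefficients. By compactness,
$|\zeta_i|\le C\sum_y|y(g)'/y(g)|$ with a finite sum. So $m(r,\zeta_i)$ is
small by \eqref{lld}, and $\zeta_i$ has no poles.
\end{proof}

\subsection{The derivation}

For a non-empty affine open set $V\subset\bar A$ put
$K[V]=K\otimes_\C\O(V)$; the same notation is used for open sets of $A_0$.
Extend the $\xi_i$ to $K[V]$ by $K$-linearity, and define a derivation
$\delta$ of $K[V]$ by
$$
\delta(b\otimes e)=b'\otimes e+\sum_ib\zeta_i\otimes\xi_ie .
$$
It is compatible with restriction, and it commutes with the $\xi_i$
because $A$ is commutative. For $a\in A$ the translate $g+a$ is
algebraically nondegenerate and has the same $\zeta_i$ as $g$. Hence
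substitution gives a $K$-algebra homomorphism $K[V]\to\M$,
$p\mapsto p(g+a)$, and the chain rule reads
\begin{equation}\label{chain}
(\delta p)(g+a)=\big(p(g+a)\big)'\qquad(a\in A).
\end{equation}

We also fix a reduced effective divisor $D$ on $A$, and denote the set of
tangencies by
$$
\Sigma=\{z\in\C:\ \mult_zg^*D\ge2\}.
$$
The principal bundle $A\to A_0$ is Zariski locally trivial, and Laurent
polynomial rings over the local rings of $A_0$ are factorial. So we can
cover $A_0$ by finitely many affine open sets $U$ such that the part of
$A$ over $U$ is $V=U\times(\C^*)^t$, and the ideal of $D\cap V$ is
generated by one function
$$
s=\sum_{\alpha\in S}c_\alpha\tau^\alpha,\qquad 0\ne c_\alpha\in\O(U).
$$
Here $\tau=(\tau_1,\dots,\tau_t)$ are the coordinates of the torus and
$S\subset\Z^t$ is finite. We call these $V$ the {\it charts}. In each $U$
we choose a compact set $Q$, in the classical topology, so that the sets
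$Q$ cover $A_0$.

\section{Log pluricanonical forms along the curve}

\subsection{The derivatives of an equation of $D$}

\begin{lem}\label{generate}
On each chart there are an integer $k$ and elements $b_{\alpha j}\in K[U]$
such that
$$
\tau^\alpha=\sum_{j=0}^kb_{\alpha j}\,\delta^js\qquad(\alpha\in S).
$$
\end{lem}

\begin{proof}
Let $R$ be the ring of entire functions in $K$. The $\xi_i$ commute with
the action of the torus, so they preserve each weight space
$\O(U)\tau^\alpha$. Therefore
$$
\delta^j(c_\alpha\tau^\alpha)=c_{\alpha j}\tau^\alpha
\quad\text{with}\quad c_{\alpha j}\in R\otimes\O(U).
$$
We have to show that the vectors $(c_{\alpha j})_{\alpha\in S}$, $j\ge0$,
generate the module $K[U]^S$. If not, by Nakayama's lemma they fail to
span modulo some maximal ideal. So there are a field $K'\supset K$, a
$K$-algebra homomorphism $\rho:K[U]\to K'$ and elements
$\lambda_\alpha\in K'$, with $\lambda_{\alpha_0}\ne0$ for some $\alpha_0$,
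such that
\begin{equation}\label{relation}
\sum_\alpha\lambda_\alpha\,\rho(c_{\alpha j})=0\qquad(j\ge0).
\end{equation}

We specialize this relation at a general point $z_0\in\C$. The
$R$-algebra $R'\subset K'$ generated by $\rho(\O(U))$ and the
$\lambda_\alpha$ is finitely generated. Hence, for $z_0$ outside the zeros
of a certain non-zero element of $R$, evaluation at $z_0$ extends from $R$
to a homomorphism $\psi:R'\to\C$ with $\psi(\lambda_{\alpha_0})\ne0$
(\cite{am} Proposition 5.23). On $\O(U)$ the map $\psi\circ\rho$ is
evaluation at a point $u_0\in U$. Put
$$
e=\sum_\alpha\psi(\lambda_\alpha)c_\alpha\tau^\alpha\in\O(V)\setminus\{0\},
$$
and choose $a\in A$ with $g(z_0)+a=(u_0,1,\dots,1)\in V$. By \eqref{chain}
and \eqref{relation},
$$
\big(e(g+a)\big)^{(j)}(z_0)
=\sum_\alpha\psi(\lambda_\alpha)\,c_{\alpha j}(z_0,u_0)=0\qquad(j\ge0).
$$
Thus $e(g+a)\equiv0$, although $g+a$ is algebraically nondegenerate. This
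is a contradiction.
\end{proof}

\subsection{The estimate}

Let $\pi:X\to A$ be a finite surjective morphism from a normal variety,
\'etale over $A\setminus D$. Let $\hat X$ be any smooth compactification
of a desingularization of $X$, with simple normal crossing boundary
$\partial\hat X$. Put $\omega=\omega_1\wedge\dots\wedge\omega_n$. To a log
pluricanonical form
$\eta\in H^0(\hat X,\nu(K_{\hat X}+\partial\hat X))$, $\nu\ge1$, we attach
the rational function
$$
\varphi=\eta/(\pi^*\omega)^{\nu}\in\C(X).
$$
It is regular wherever $\pi$ is \'etale.

\begin{lem}\label{growth}
For each chart there are constants $C$ and $\mu$ such that
$$
|\varphi|\le C\Big(1+\sum_{\alpha\in S}\big|(\tau^\alpha/s)\circ\pi\big|\Big)^\mu
\quad\text{on }\ \pi^{-1}\big((Q\times(\C^*)^t)\setminus D\big).
$$
\end{lem}

\begin{proof}
Let $a_i$ be the coefficients of the monic minimal polynomial of $\varphi$
over $\C(A)$. They are regular on $V\setminus D$, so $a_i=p_i/s^\mu$ with
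$p_i\in\O(U)[\tau^{\pm1}]$ and some $\mu\ge1$. We claim that every
exponent $\beta$ occurring in $p_i$ lies in the convex hull of
$\{\mu\alpha:\alpha\in S\}$. This gives
$|\tau^\beta|\le\max_{\alpha\in S}|\tau^\alpha|^\mu$. The lemma then
follows, since $|\varphi|\le1+\sum_i|a_i\circ\pi|$ and the coefficients of
$p_i$ are bounded on $Q$.

If the claim fails, a primitive integral linear form strictly separates
$\beta$ from this convex hull. After a monomial change of the coordinates
$\tau$ we may assume that $\beta_1<\mu\min_{\alpha\in S}\alpha_1$. Then
$a_i$ has a pole along the divisor $H=\{\tau_1=0\}$ of
$V^+=U\times\C\times(\C^*)^{t-1}$. So $\varphi$ is not integral over
$\O_{V^+,H}$, and it has a pole along a prime divisor $H'$ above $H$ in
the normalization of $V^+$ in $\C(X)$.

Now $\omega$ has a simple pole along $H$. At a general point of $H'$ the
covering has the form $\tau_1=w^e$, so $\pi^*\omega$ has a simple pole
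along $H'$. On the other hand, near the image in $\hat X$ of the generic
point of $H'$ we can write
$$
\eta=c\,\Big(\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_n}{y_n}\Big)^{\nu}
$$
with $c$ regular and $y_j\in\C(X)^*$. A wedge product of forms $dy_j/y_j$
has at most a simple pole along any divisor. So $\eta$ has a pole of order
at most $\nu$ along $H'$, and $\varphi$ has none. This contradiction
proves the claim.
\end{proof}

\begin{prop}\label{forms}
Suppose that $g=\pi\circ f$ for an entire curve $f:\C\to X$. Then there is
a constant $C$ such that
$$
T(r,\varphi(f))\le C\,N_1(r,\Sigma)+o(T).
$$
\end{prop}

\begin{proof}
We first show that the poles of $\varphi(f)$ lie in $\Sigma$. Let
$z\notin\Sigma$; it suffices to see that $\pi$ is \'etale at $f(z)$. This
is clear if $g(z)\notin D$. Otherwise $s(g)$ has a simple zero at $z$, in
a chart containing $g(z)$. So $s$ is the first coordinate on a polydisc
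$\Delta^n$ about $g(z)$. The connected component of $\pi^{-1}(\Delta^n)$
through $f(z)$ is a normal finite cover of $\Delta^n$, unramified over
$\Delta^*\times\Delta^{n-1}$. It is therefore the cyclic cover $s=w^e$ for
some $e\ge1$. Since $s(g)=w(f)^e$ has a simple zero, $e=1$.

Next, substitute $g$ in Lemma \ref{generate} and divide by $h=s(g)$:
$$
\frac{\tau^\alpha(g)}{s(g)}=\sum_{j=0}^kb_{\alpha j}(g)\,\frac{h^{(j)}}{h}.
$$
Each $b_{\alpha j}$ is a finite sum of elements of $K$ multiplied by
functions bounded on $Q$. We insert this in Lemma \ref{growth} and take
all charts together, with common values of $k$ and $\mu$. We obtain
finitely many $b_i\in K$, $h_i=s_i(g)$ with $s_i\in\C(A)^*$, and
$j_i\le k$, such that
\begin{equation}\label{pointwise}
|\varphi(f)|\le C\Big(1+\sum_i\big|b_i\,h_i^{(j_i)}/h_i\big|\Big)^\mu
\end{equation}
on $\C$ outside a discrete set. By \eqref{lld}, $m(r,\varphi(f))$ is
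small. The poles of $h_i^{(j_i)}/h_i$ have order at most $k$, so
\eqref{pointwise} also bounds the order of $\varphi(f)$ at each of its
poles. As these lie in $\Sigma$,
$$
N(r,\varphi(f))\le\mu k\,N_1(r,\Sigma)+\mu\sum_iN(r,b_i).
$$
The last sum is small.
\end{proof}

\section{Tangencies}

A subscript $K$ denotes base change from $\C$ to $K$. Regard $g$ as a
point of $A_K$ with values in $\M$. Let $Z$ and $\bar Z$ be its Zariski
closures in $A_K$ and $\bar A_K$, and put $d=\dim Z$. Over an affine open
set $V\subset\bar A$, the $K$-variety $\bar Z$ is defined by the prime
ideal
$$
I(V)=\{p\in K[V]:\ p(g)=0\}.
$$
By \eqref{chain} this ideal is stable under $\delta$. Hence $\delta$
induces a derivation of the structure sheaf of $\bar Z$.

\subsection{The tangency locus has codimension two}

\begin{lem}\label{reduced}
The scheme $Z\cap D_K$ is reduced.
\end{lem}

\begin{proof}
Fix a chart $V$ and put $I=I(V)$. The tangent space of $Z$ at $g$,
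$$
E=\Big\{(v_i)\in\M^n:\ \sum_iv_i\,(\xi_ip)(g)=0\ \text{ for all }p\in I\Big\},
$$
has dimension at least $d$ over $\M$. For $(v_i)\in E$ and $p\in I$,
differentiation gives
$$
\sum_iv_i'\,(\xi_ip)(g)=-\sum_iv_i\,(\xi_i\delta p)(g)=0 .
$$
So $E$ is closed under differentiation. Take its basis in reduced row
echelon form. The derivative of a basis vector lies in $E$ and vanishes in
every pivot position, so it is zero. Thus $E$ has a basis of constant
vectors. This means that $\mathfrak b=\{\xi\in\Lie A:\ \xi I\subset I\}$
has dimension at least $d$.

For $\xi\in\mathfrak b$ and $p\in I$ we have $(\xi^jp)(g)=0$ for all
$j\ge0$. By Taylor expansion in $w$ and the identity theorem,
$p(g+\exp w\xi)=0$ for all $w\in\C$. So $Z$ is invariant under translation
by $\exp\mathfrak b$, and hence under its Zariski closure $B$, a connected
algebraic subgroup of $A$. Since $\dim B\ge d$, the variety $Z$ is the
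fiber of the smooth morphism $A_K\to(A/B)_K$ over a closed point.

This point lies over the generic point of $A/B$, because $g$ is
algebraically nondegenerate. Therefore $Z\cap D_K$ is obtained from the
generic fiber of $D\to A/B$ by an extension of the ground field
$\C(A/B)$. That fiber is reduced (possibly empty) since $D$ is reduced,
and in characteristic zero it remains so after any field extension.
\end{proof}

Let $W\subset Z$ be the closed subset defined on each chart by
$s=\delta s=0$. These equations agree on overlaps, since
$\delta(es)=e\,\delta s+s\,\delta e$.

\begin{lem}\label{codim}
Every irreducible component of $W$ has dimension at most $d-2$.
\end{lem}

\begin{proof}
As $s(g)\ne0$, we have $W\ne Z$. Suppose that $Y$ is a component of $W$ of
dimension $d-1$, and work on a chart that meets $Y$. Then $Y$ is a
component of $Z\cap D_K$. By Lemma \ref{reduced}, $s$ generates the
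maximal ideal of $\O_{Z,Y}$. Hence $\delta s\in(s)$, and by induction
$\delta^js\in(s)$ for all $j$. By Lemma \ref{generate} the unit
$\tau^\alpha$ then lies in $(s)$, which is absurd.
\end{proof}

\subsection{The auxiliary polynomial}

\begin{prop}\label{tangency}
The counting function $N_1(r,\Sigma)$ is small.
\end{prop}

\begin{proof}
Fix an integer $q\ge1$. Let $\bar W$ be the closure of $W$ in $\bar Z$,
with its reduced structure.

(1) {\it Construction.} Let $H_m$ be the space of forms of degree $m$ in
$K[x_0,\dots,x_l]$, modulo those that vanish at $(g_0,\dots,g_l)$. This is
the part of degree $m$ of the homogeneous coordinate ring of $\bar Z$. By
Lemma \ref{codim} there are constants $c,C>0$ such that, for large $m$,
\begin{equation}\label{hilbert}
\dim_KH_m\ge c\,m^d,\qquad\dim_KH^0(\bar W,\O(m))\le C\,m^{d-2}.
\end{equation}
(The second space is zero if $W$ is empty, in particular if $d\le1$.)

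For $P\in H_m$ put $P_i=P/x_i^m$, a regular function on
$\bar Z\cap\{x_i\ne0\}$. Define $H_m^0=H_m$ and
$$
H_m^j=\{P\in H_m:\ P_i,\delta P_i,\dots,\delta^{j-1}P_i
\text{ vanish on }\bar W\cap\{x_i\ne0\}\text{ for all }i\}.
$$
If $P\in H_m^j$ and $e$ is a local regular function on $\bar Z$, Leibniz's
rule gives
$$
\delta^{k}(eP_i)=e\,\delta^{k}P_i\quad\text{on }\bar W\qquad(0\le k\le j).
$$
Taking $e\in K$, we see that $H_m^j$ is a $K$-subspace on which
$P\mapsto\delta^jP_i|_{\bar W}$ is $K$-linear, although $\delta$ itself is
not. Taking $e=(x_i/x_{i'})^m$, we see that the functions
$\delta^jP_i|_{\bar W}$ glue to a section of $\O(m)$ on $\bar W$. So we
have exact sequences of $K$-vector spaces
$$
0\to H_m^{j+1}\to H_m^j\to H^0(\bar W,\O(m)).
$$
By \eqref{hilbert}, $\dim_KH_m^{qm}\ge c\,m^d-qm\cdot C\,m^{d-2}$, which
is positive for large $m$. Fix such an $m$ and a form $P$ representing a
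non-zero element of $H_m^{qm}$. Then $F=P(g_0,\dots,g_l)$ is a non-zero
meromorphic function.

(2) {\it Zeros of $F$.} Let $V$ be a chart, let $V_i=V\cap\{x_i\ne0\}$,
and let $j<qm$. By the Nullstellensatz, some power $(\delta^jP_i)^e$ is
congruent modulo $I(V_i)$ to $p_1s+p_2\,\delta s$ with
$p_1,p_2\in K[V_i]$. Substituting $g$, we get
\begin{equation}\label{null}
\big(P_i(g)^{(j)}\big)^e=p_1(g)\,s(g)+p_2(g)\,s(g)'.
\end{equation}
Only finitely many elements of $K$ occur as coefficients of $P$ and of
these $p_1,p_2$, for all $V,i,j$. Let $\Sigma_0$ be the set of their
poles. Then $N_1(r,\Sigma_0)$ is small.

Let $z\in\Sigma\setminus\Sigma_0$, and choose $V_i$ containing $g(z)$.
Then $p_1(g)$ and $p_2(g)$ are holomorphic at $z$, while $s(g)$ and
$s(g)'$ vanish there. By \eqref{null}, $F=g_i^mP_i(g)$ has a zero of order
at least $qm$ at $z$.

(3) {\it Conclusion.} Since the coefficients of $P$ lie in $K$, Jensen's
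formula gives $N(r,1/F)\le m\,T(r)+o(T)$. Hence
$$
N_1(r,\Sigma)\le\frac1{qm}N(r,1/F)+N_1(r,\Sigma_0)\le\frac1q\,T(r)+o(T).
$$
As $q$ was arbitrary, $N_1(r,\Sigma)$ is small.
\end{proof}

\section{Proof of the Main Theorem}

We begin with the case of log general type.

\begin{thm}\label{general}
Let $X$ be a normal variety with $\kod(X)=\dim X\ge1$, and let
$\pi:X\to A$ be a finite surjective morphism to a semi-abelian variety.
Then $X$ carries no algebraically nondegenerate entire curve.
\end{thm}

\begin{proof}
Suppose that $f$ is such a curve. Apply \S\S2--4 to $g=\pi\circ f$ and to
a reduced divisor $D$ over whose complement $\pi$ is \'etale. By
Propositions \ref{forms} and \ref{tangency}, we have $\varphi(f)\in K$ for
the function $\varphi$ attached to any log pluricanonical form. These
functions generate the field $\C(X)$, because some log pluricanonical map
is birational onto its image. So the embedding $\C(X)\to\M$ given by $f$
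takes values in $K$. In particular all $g_i/g_0$ lie in $K$. Then $T(r)$
is itself small, which is absurd.
\end{proof}

\medskip
{\it Proof of the Main Theorem.}
Suppose that $f$ is algebraically nondegenerate. It then lifts to the
normalization of $X$, which has the same log Kodaira dimension, so we may
take $X$ normal. Let $B$ and $Y$ be as in Theorem \ref{kawamata} (ii).
Since $\dim Y=\dim X-\dim B$, the finite morphism $Y\to A/B$ is
surjective. As $\C$ is simply connected, $f$ lifts to the \'etale cover of
$X$ given by that theorem. The lift is Zariski dense, and so is its
projection to $Y$. Since $\kod(Y)=\dim Y=\kod(X)>0$, this contradicts
Theorem \ref{general}. The first assertion is proved.

Now lift $f$ to an algebraically nondegenerate curve in $X'$. The image of
$X'$ in $A$ is the Zariski closure of $\pi(f(\C))$. By Theorem \ref{bloch}
it is a translate of a semi-abelian subvariety $A'$, and $A'\ne A$ because
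$\dim X'<\dim X$. The first assertion, applied to the finite morphism from
$X'$ onto this translate, excludes $\kod(X')>0$. By Theorem
\ref{kawamata}, $\kod(X')=0$, this morphism is \'etale, and $X'$ is a
semi-abelian variety. \hfill{\it Q.E.D.}

\end{document}
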